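\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*)}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{obs}[theorem]{Observation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}

\begin{document}
\title{Sharp bounds on the freezing time of the Hegselmann-Krause model with strategic agents in a bounded opinion space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2014, Sascha Kurz asked how quickly $n$ agents in the Hegselmann-Krause model can be brought to rest by $m$ strategic agents, who may announce any opinions they like. We determine the order of the worst case for large populations in a bounded opinion space of any fixed dimension $d$. If the opinions have diameter $L\geq4$, measured in confidence radii, the answer is $\Theta(Ln/m)$, provided that $L\leq (n/m)^{1/2}$ when $d=1$ and $L\leq(n/m)^{1/(d+2)}$ when $d\geq2$. Without a restriction on the diameter, we obtain the lower bounds $\Omega((n/m)^{3/2})$ on the line and $\Omega((n/m)^2/\log^2(n/m))$ in higher dimensions, though in this case the exact order remains open. For a single strategic agent, the previous lower bound was $\Omega(n^{2/3})$. The slow profiles on the line are chains of clusters, geometrically decreasing in size towards the middle and joined by microclusters. They remain slow when every initial opinion is perturbed by a small constant amount.
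\end{abstract}

\section{Introduction}

The Hegselmann-Krause model \cite{HK}, or HK-model, describes a population $[n]=\{1,\dots,n\}$ of agents, where agent $i$ holds an opinion $f_t(i)\in\R^d$ at time $t$. An agent \emph{sees} the opinions within Euclidean distance $1$ of its own, and at each step all agents move to the average of what they see:
\begin{equation}\label{eq:hk}
f_{t+1}(i)=\frac{1}{|\mathcal N_i|}\sum_{j\in\mathcal N_i}f_t(j),\qquad
\mathcal N_i=\{j\in[n]:|f_t(j)-f_t(i)|\leq1\}.
\end{equation}
In \cite{HK} the opinions lie in $[0,1]$ and the range of sight is a \emph{confidence radius} $\varepsilon$. After scaling, this is \eqref{eq:hk} on an interval of length $1/\varepsilon$. The \emph{connectivity graph} joins the agents who see each other, and the system is \emph{frozen} when any two opinions are either equal or more than $1$ apart.

Every system freezes, but it may take a long time. On the line, $O(n^3)$ steps suffice \cite{BBCN,MT}. Wedin and Hegarty \cite{WH} found a dumbbell-shaped configuration which needs $\Omega(n^2)$ steps, and Ye and Goel \cite{YG} have recently found one which needs $\Omega(n^3)$. In arbitrary dimension, Martinsson \cite{M} proved the upper bound $O(n^4)$.

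One may then ask how much outside intervention can help. Hegselmann, K\"onig, Kurz, Niemann and Rambau \cite{HKKNR} introduced \emph{strategic agents}, who choose their opinions freely at every step and who enter the averages \eqref{eq:hk} like anybody else. Kurz \cite{K} used them to speed up freezing. Let $F_d(n,m)$ be the least time within which $m$ strategic agents can freeze any configuration of $n$ ordinary agents in $\R^d$. Let $F_d(n,m,L)$ be the same quantity for configurations of diameter at most $L$.

\begin{problem}\label{prob}
What is the order of the worst case freezing time when $m$ strategic agents act optimally?
\end{problem}

Kurz studied this on the line, where his results include
\[
\Omega(n^{2/3})\leq F_1(n,1)\leq O(n^2),\qquad
F_1(n,n^\alpha+12)=O(n^{2-2\alpha}),\qquad F_1(n,9n)\leq2,
\]
for $0\leq\alpha\leq1$. He left the gaps for future research, and we know of no later improvement. His proof of the quadratic bound also gives $F_1(n,1,L)=O(Ln)$ for $L\geq1$.

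The difficulty with lower bounds is that the known slow configurations on the line are fragile. Both \cite{WH} and \cite{YG} need a certain distance to stay within $O(1/n)$ of $1$, and Kurz shows that one strategic agent cuts the freezing time of the dumbbell to $O(n^{3/4})$.

A sturdier source of slowness is a small group of agents lying between two large clusters, which it gradually draws together. Lorenz \cite{L} observed such states in simulations. Kurz \cite{K} used a configuration of three groups to obtain a lower bound of order $\sqrt n$, and Wedin \cite{W}, who calls the small groups \emph{microclusters}, analysed configurations of five groups without strategic agents. We will need arbitrarily long chains of this kind, which must hold together whatever the strategic agents do.

\medskip
In this paper we
\begin{enumerate}
\item give a criterion under which no strategy can alter the connectivity graph of a chain for a long time,
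\item give a strategy, in any dimension, which shrinks the convex hull of the opinions at a rate independent of its diameter,
\item use (i) and (ii) to prove the following results.
\end{enumerate}

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$, and for each $d$ a constant $C_d$, such that
\[
c\,\frac{Ln}{m}\leq F_d(n,m,L)\leq C_d\,\frac{Ln}{m}
\]
whenever $m\geq1$ and either
\begin{enumerate}
\item $d=1$ and $4\leq L\leq(n/m)^{1/2}$, or
\item $d\geq2$ and $4\leq L\leq(n/m)^{1/(d+2)}$.
\end{enumerate}
\end{theorem}

Undoing the scaling, this answers Problem \ref{prob} for large populations in the original form of the model.

\begin{corollary}\label{cor:cube}
Fix $d$. For initial opinions in $[0,1]^d$ and a confidence radius $\varepsilon\leq\frac14$, the worst case optimal freezing time is $\Theta\big(\frac{n}{\varepsilon m}\big)$, uniformly in $n$, $m$ and $\varepsilon$ with $n/m\geq(\sqrt d/\varepsilon)^{d+2}$.
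\end{corollary}

When the diameter is unrestricted we do not determine the order, but we raise the lower bound well past linear.

\begin{theorem}\label{thm:unrestricted}
There is an absolute constant $c>0$ such that, for $n\geq2m\geq2$,
\begin{enumerate}
\item $F_1(n,m)\geq c\,(n/m)^{3/2}$,
\item $F_d(n,m)\geq c\,(n/m)^2/\log^2(n/m)$ for every $d\geq2$.
\end{enumerate}
In each case there is a configuration which needs this much time even if every initial opinion is moved arbitrarily by at most $2^{-25}$.
\end{theorem}

The last statement is also of interest for the ordinary HK-model. It shows that superlinear freezing times on the line survive noise of constant size in the initial opinions.

\medskip
The paper is organised as follows.

{\bf Section 2} fixes notation and describes the effect of strategic agents on a configuration made up of groups.

{\bf Section 3} shows that the disturbances they cause do not build up in a suitable chain. The outcome is the criterion mentioned above (Theorem \ref{thm:criterion}).

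In {\bf Section 4} we construct chains meeting the criterion. This gives the lower bound of Theorem \ref{thm:main} in all dimensions, and we complete the proofs for $d=1$.

{\bf Section 5} contains the upper bound for $d\geq2$ and the proof of Theorem \ref{thm:unrestricted}(ii).

In {\bf Section 6} we discuss what is left open.

\section{Definitions and basic results}

\begin{definition}
A \emph{profile} is a map $f:[n]\to\R^d$, and its \emph{diameter} is $\max_{i,j}|f(i)-f(j)|$. A \emph{strategy} specifies $m$ points $s_t(1),\dots,s_t(m)\in\R^d$ for each $t\geq0$. Given a strategy and $f_0=f$, we let $f_{t+1}(i)$ be the average of those entries in the list
\[
f_t(1),\dots,f_t(n),s_t(1),\dots,s_t(m)
\]
which lie within distance $1$ of $f_t(i)$.

We write $T_m(f)$ for the least $t$ such that $f_t$ is frozen under some strategy. Thus $F_d(n,m)$ is the supremum of $T_m(f)$ over all profiles, and $F_d(n,m,L)$ is the supremum over those of diameter at most $L$.
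\end{definition}

The dynamics are deterministic, so nothing is lost by fixing the whole strategy in advance. Unless we say otherwise, ``agent'' means an ordinary agent, and only these are considered in the notions of connectivity graph and frozen profile. Since the strategic agents may stay out of sight, $T_m(f)$ is at most the ordinary freezing time of $f$.

For the lower bounds, we divide $[n]$ into non-empty \emph{groups} $G_j$ of sizes $\mu_j$. The indices $j$ are the vertices of a graph $\Gamma$, which is a path with at least three vertices or a cycle with at least four.

\begin{definition}
A profile \emph{conforms} to $\Gamma$ if two agents see each other exactly when their groups are equal or adjacent. We write $x_t(j)$ for the average of $f_t$ over $G_j$. The \emph{spread} of $f_t$ is the largest distance from an agent's opinion to the average of its group.
\end{definition}

\begin{obs}\label{obs:notfrozen}
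A conforming profile is not frozen, because seeing is a transitive relation in a frozen profile.
\end{obs}

With sums running over $j$ and its two neighbours in $\Gamma$, or its one neighbour at the end of a path, put
\[
\sigma_j=\sum_i\mu_i,\qquad Px(j)=\frac1{\sigma_j}\sum_i\mu_i\,x(i).
\]

\begin{lemma}\label{lem:step}
Suppose $f_t$ conforms to $\Gamma$, and let $k_j$ be the number of strategic agents seen by at least one member of $G_j$ at time $t$. Then
\begin{equation}\label{eq:step}
x_{t+1}=Px_t+\xi_t,\qquad\text{where }|\xi_t(j)|\leq\frac{2k_j}{\sigma_j},
\end{equation}
and the spread of $f_{t+1}$ is at most $4m/\min_j\sigma_j$.
\end{lemma}

\begin{proof}
An agent $i\in G_j$ sees $\sigma_j$ ordinary agents, whose average is $Px_t(j)$. If it also sees $k\leq k_j$ strategic opinions $s$, then
\[
f_{t+1}(i)-Px_t(j)=\frac1{\sigma_j+k}\sum_s\big(s-Px_t(j)\big).
\]
Both $s$ and $Px_t(j)$ lie within distance $1$ of $f_t(i)$, so the right hand side has length at most $2k_j/\sigma_j$. Both claims follow.
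\end{proof}

\section{Propagation of disturbances along a chain}

In this section $\Gamma$ is the path $0,1,\dots,N$, with $N\geq2$. For $1\leq j\leq N$, let $c_j=\mu_{j-1}\mu_j$ be the number of pairs of agents linking $G_{j-1}$ to $G_j$. Following \cite{YG}, one may think of $c_j$ times the distance between these groups as a tension. An inner group stands still when the tensions on its two sides agree, which explains the next definition.

\begin{definition}\label{def:safe}
Given $\tau>0$, put $g_j=\tau/c_j$. For $\eta>0$, we call the chain \emph{$\eta$-safe at tension $\tau$} if
\[
g_j\leq1-\eta\quad(1\leq j\leq N),\qquad g_j+g_{j+1}\geq1+2\eta\quad(1\leq j<N).
\]
We write $r(j)=g_1+\dots+g_j$, with $r(0)=0$, and $\ell=r(N)$. We also put
\[
V_j=\mu_j\sigma_j,\qquad A=\sum_{j=1}^{N-1}V_j\min\{j,N-j\}.
\]
\end{definition}

\begin{obs}\label{obs:safe}
In an $\eta$-safe chain, $g_j\geq3\eta$ and $c_j\geq\tau$ for all $j$. Moreover, $\eta\leq\frac14$ and $\ell>1$. For $0<j<N$ we have $V_j=\mu_j^2+c_j+c_{j+1}$, so $A\geq2\tau$.
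\end{obs}

We first treat the chain as if its ends were held in place. Let $\mathcal H$ be the space of functions $y:\{0,\dots,N\}\to\R^d$ with $y(0)=y(N)=0$, with the inner product
\[
\langle y,y'\rangle=\sum_{j=1}^{N-1}V_j\,y(j)\cdot y'(j)
\]
and the associated norm $\|\cdot\|$. Define $Q:\mathcal H\to\mathcal H$ by $Qy(j)=Py(j)$ for $0<j<N$. The following lemma uses standard Dirichlet form estimates for reversible random walks. Spectral estimates of this kind were applied to the HK-model in \cite{M}. What matters here is that the bound does not depend on $t$.

\begin{lemma}\label{lem:energy}
Suppose the chain is $\eta$-safe at tension $\tau$. Let $y_0=0$ and $y_{s+1}=Qy_s+\zeta_s$ for $s<t$, where $\zeta_s\in\mathcal H$ and $\|\zeta_s\|\leq b$. Then, for $1\leq j\leq N$,
\[
|y_t(j)-y_t(j-1)|\leq\frac{b\sqrt{3A}}{\tau}.
\]
\end{lemma}

\begin{proof}
For $y,y'\in\mathcal H$ we have
\[
\langle y,Qy'\rangle=\sum_j\mu_j^2\,y(j)\cdot y'(j)
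+\sum_{j=1}^Nc_j\big(y(j)\cdot y'(j-1)+y(j-1)\cdot y'(j)\big).
\]
Hence $Q$ is self-adjoint, and
\[
\E(y):=\sum_{j=1}^Nc_j|y(j)-y(j-1)|^2=\langle y,(I-Q)y\rangle.
\]

We begin by locating the eigenvalues of $Q$. Write $y(j)$ as a sum of increments starting from the nearer end. Since every $c_i\geq\tau$, the Cauchy-Schwarz inequality gives $|y(j)|^2\leq\min\{j,N-j\}\,\E(y)/\tau$. Thus
\[
\E(y)\geq\gamma\|y\|^2,\qquad\text{where }\gamma=\frac\tau A\leq\frac12 .
\]
Next, let $S=2\sum_jc_j|y(j)||y(j-1)|$. Two applications of $2uv\leq u^2+v^2$ give $S\leq\|y\|^2$ and $S\leq2\sum_j\mu_j^2|y(j)|^2$. Therefore
\[
\langle y,Qy\rangle\geq\tfrac12S-S\geq-\tfrac12\|y\|^2.
\]
So every eigenvalue $\theta$ lies in $[-\frac12,1-\gamma]$, and consequently
\[
|\theta|\leq1-\gamma,\qquad\frac{1-\theta}{1-|\theta|}\leq3.
\]

By convexity, $(\theta u+v)^2\leq|\theta|u^2+v^2/(1-|\theta|)$ for real $u,v$. Multiplying by $1-\theta$ and summing over an orthonormal basis of eigenvectors, we get
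\[
\E(Qy+\zeta)\leq(1-\gamma)\E(y)+3\|\zeta\|^2.
\]
By induction, $\E(y_t)\leq3b^2/\gamma=3b^2A/\tau$. The lemma follows, since
$\tau|y_t(j)-y_t(j-1)|^2\leq\E(y_t)$.
\end{proof}

We now release the ends and state the criterion. Fix a unit vector $e\in\R^d$.

\begin{theorem}\label{thm:criterion}
Suppose the chain is $\eta$-safe at tension $\tau$, and that there are $M,a>0$ such that
\begin{align}
\min\{\mu_0,\mu_N\}&\geq M,\label{eq:c1}\\
A&\leq a^2M^2,\label{eq:c2}\\
mM&\leq a\tau,\label{eq:c3}\\
52a^2&\leq\eta,\label{eq:c4}\\
\textstyle\min_j\sigma_j&\geq32m/\eta.\label{eq:c5}
\end{align}
Suppose also that, for every $j$, all agents in $G_j$ start within distance $\eta/24$ of $r(j)e$. Then, under every strategy, $f_t$ conforms to $\Gamma$ for all
\begin{equation}\label{eq:time}
t\leq\frac{\eta\ell M^2}{24\tau}.
\end{equation}
\end{theorem}

\begin{rem}
Conditions \eqref{eq:c1} and \eqref{eq:c2} say that the inner groups are light enough to keep up with the slow motion of the ends. Condition \eqref{eq:c3} says that the tension is large compared with the pull of the strategic agents.
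\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Consider the conditions
\begin{enumerate}[label=\Roman*${}_t$:]
\item the spread of $f_t$ is at most $\eta/8$,
\item $|x_t(j)-x_t(j-1)-g_je|\leq3\eta/4$ for $1\leq j\leq N$.
\end{enumerate}

\medskip
{\bf Step 1:} We show that $\mathrm I_t$ and $\mathrm{II}_t$ imply that $f_t$ conforms.

Agents in equal or adjacent groups are at distance at most $1-\eta+\frac{3\eta}4+\frac\eta4=1$. Since $g_j\geq3\eta$, the numbers $x_t(j)\cdot e$ increase with $j$, and
\[
\big(x_t(j+2)-x_t(j)\big)\cdot e\geq1+2\eta-\tfrac{3\eta}2=1+\tfrac\eta2.
\]
So agents whose group indices differ by at least $2$ are more than $1$ apart, as required. In the same way, agents whose indices differ by at least $4$ are more than $2$ apart. Hence each strategic agent is seen from at most four groups, and in Lemma \ref{lem:step} we have
\begin{equation}\label{eq:ksq}
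\sum_jk_j^2\leq m\sum_jk_j\leq4m^2.
\end{equation}

It remains to prove $\mathrm I_t$ and $\mathrm{II}_t$ by induction. Let $t\geq0$ satisfy \eqref{eq:time}, and assume $\mathrm I_s$ and $\mathrm{II}_s$ for all $s<t$. The initial spread is at most $\eta/12$, and for $t\geq1$ condition $\mathrm I_t$ follows from Lemma \ref{lem:step} and \eqref{eq:c5}. We turn to $\mathrm{II}_t$.

\medskip
{\bf Step 2:} We bound the speed of the ends.

Let $s<t$ and $\Delta_s=x_{s+1}-x_s$. By $\mathrm{II}_s$ and $g_1\geq3\eta$, we have $|x_s(1)-x_s(0)|\leq2g_1$. Using \eqref{eq:step}, \eqref{eq:c1}, \eqref{eq:c3} and $a\leq\frac12$,
\[
|\Delta_s(0)|\leq\frac{2\mu_1g_1}{\mu_0}+\frac{2m}{\mu_0}
=\frac{2\tau}{\mu_0^2}+\frac{2m}{\mu_0}\leq\frac{3\tau}{M^2}.
\]
The same bound holds for $|\Delta_s(N)|$. By \eqref{eq:time},
\begin{equation}\label{eq:ends}
|x_t(N)-x_t(0)-\ell e|\leq\frac\eta{12}+\frac{6\tau t}{M^2}\leq\frac\eta{12}+\frac{\eta\ell}4.
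\end{equation}

\medskip
{\bf Step 3:} We compare the inner groups with an interpolation between the ends.

Put $\lambda(j)=r(j)/\ell$. For $0<j<N$,
\[
V_j\big(P\lambda(j)-\lambda(j)\big)=\frac{c_{j+1}g_{j+1}-c_jg_j}{\ell}=0.
\]
Define $z_s\in\mathcal H$ by
\[
z_s(j)=x_s(j)-(1-\lambda(j))x_s(0)-\lambda(j)x_s(N).
\]
At inner indices $P$ fixes both $\lambda$ and the constants. So \eqref{eq:step} gives $z_{s+1}=Qz_s+\zeta_s$ for $s<t$, where
\[
\zeta_s(j)=\xi_s(j)-(1-\lambda(j))\Delta_s(0)-\lambda(j)\Delta_s(N)\qquad(0<j<N).
\]
By \eqref{eq:ksq} and $\mu_j\leq\sigma_j$, we have $\sum_jV_j|\xi_s(j)|^2\leq4\sum_jk_j^2\leq16m^2$. Also, $\sum_{0<j<N}V_j\leq A$. Step 2, \eqref{eq:c2} and \eqref{eq:c3} therefore yield
\[
\|\zeta_s\|\leq4m+\frac{3\tau\sqrt A}{M^2}\leq\frac{7a\tau}{M}.
\]

Write $z_t=Q^tz_0+y_t$. By Lemma \ref{lem:energy}, \eqref{eq:c2} and \eqref{eq:c4}, the increments of $y_t$ have length at most $7\sqrt3\,a^2\leq\eta/4$. We have $\max_j|z_0(j)|\leq\eta/12$, and $Q$ does not increase this maximum, so the increments of $Q^tz_0$ have length at most $\eta/6$. Finally,
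\[
x_t(j)-x_t(j-1)-g_je=z_t(j)-z_t(j-1)+\frac{g_j}\ell\big(x_t(N)-x_t(0)-\ell e\big).
\]
By \eqref{eq:ends} and $g_j\leq1\leq\ell$, this has length at most
$\frac\eta4+\frac\eta6+\frac\eta{12}+\frac\eta4=\frac{3\eta}4$, which is $\mathrm{II}_t$.
\end{proof}

\section{The case $d=1$}

We want a long safe chain with ends of size about $n$ and tension about $nm$. The tension prescribes the product of the sizes of adjacent groups, up to a bounded factor. We therefore alternate between large groups, which we call \emph{beads}, and microclusters. Going inwards, the beads shrink geometrically while the microclusters grow, after which a long middle section can be built from few agents.

The chain lies on a line, but we allow the strategic agents and the perturbations to lie in $\R^d$. Throughout this section $\rho=2^{16}$. No attempt is made to optimise constants.

\begin{prop}\label{prop:chain}
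Let $h\geq1$ be an integer and suppose $n\geq48m\rho^{2h+2}$. Then there is a profile on a line in $\R^d$, of diameter at most $4\rho^{h-1}$, such that every profile $f$ obtained from it by moving each opinion at most $2^{-25}$ satisfies
\[
T_m(f)\geq\rho^{h-4}\,\frac nm.
\]
\end{prop}

\begin{proof}
Let $M$ be the largest multiple of $\rho^h$ not exceeding $n/4$. Then
\begin{equation}\label{eq:M}
M\geq n/8\geq6m\rho^{2h+2}.
\end{equation}
Put $q=\rho^{h-1}$. The beads will have the even indices. There are two end beads, and between them lie the \emph{inner} beads, of sizes
\[
\frac M\rho,\ \dots,\ \frac M{\rho^{h-1}},\quad
\underbrace{\frac M{\rho^h},\ \dots,\ \frac M{\rho^h}}_{q\text{ times}},\quad
\frac M{\rho^{h-1}},\ \dots,\ \frac M\rho.
\]
For $h=1$ only the middle block is present. The end beads will have size at least $M$. Between any two consecutive beads we put a microcluster of size $\rho Mm/B$, where $B$ is the size of the smaller of the two beads. This is an integer, and by \eqref{eq:M},
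\begin{equation}\label{eq:micro}
\frac{\rho Mm}{B}\leq\frac B{6\rho}.
\end{equation}

The inner beads contain at most $4M/\rho$ agents, and by \eqref{eq:micro} so do the microclusters. Hence between $3M$ and $8M$ agents remain. We divide them as evenly as possible between the end beads, whose sizes then lie in $[M,4M]$. The sizes of consecutive beads thus differ by a factor of at most $4\rho$. There are $2h+q$ beads, so $N=2(2h+q-1)$, and since $2h-1\leq q$,
\begin{equation}\label{eq:N}
2q\leq N\leq4q.
\end{equation}

We apply Theorem \ref{thm:criterion} with
\[
\eta=\frac1{16\rho},\qquad\tau=(1-\eta)\rho Mm,\qquad a=\frac7\rho.
\]
A microcluster between beads of sizes $B\leq B'$ has the gap $1-\eta$ to the first and the gap $(1-\eta)B/B'$ to the second. So all gaps lie between $4\eta(1-\eta)$ and $1-\eta$. Every inner bead has a neighbouring bead at least as large as itself, so of any two consecutive gaps one equals $1-\eta$. As $(1-\eta)(1+4\eta)\geq1+2\eta$, the chain is $\eta$-safe.

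Conditions \eqref{eq:c1} and \eqref{eq:c3} are immediate, and \eqref{eq:c4} amounts to $\rho\geq52\cdot49\cdot16=40768$. For \eqref{eq:c5}, note that $\sigma_j\geq M/\rho^h\geq6m\rho^3$ for every $j$.

It remains to check \eqref{eq:c2}. By \eqref{eq:micro}, an inner bead of size $B$ has $V_j\leq3B^2$. A microcluster whose smaller neighbour has size $B$ has $\sigma_j\leq6\rho B$, and hence $V_j\leq B^2$. Assign each microcluster to its smaller neighbour, breaking ties arbitrarily. The values $V_j$ of an inner bead and the microclusters assigned to it then sum to at most $5B^2$.

For $1\leq i<h$, the two beads of size $M/\rho^i$ are $2i$ steps from the nearer end. For the middle block we use $\min\{j,N-j\}\leq2q$. This gives
\[
A\leq10M^2\sum_{i\geq1}\frac{2i+1}{\rho^{2i}}+q\cdot2q\cdot\frac{5M^2}{\rho^{2h}}
\leq\frac{31M^2}{\rho^2}+\frac{10M^2}{\rho^2}\leq a^2M^2.
\]

Now place $G_j$ at $r(j)e$. The diameter is $\ell$, and by safety and \eqref{eq:N} we have $q\leq N/2\leq\ell\leq N\leq4q$. Since $2^{-25}\leq\eta/24$, Theorem \ref{thm:criterion} and Observation \ref{obs:notfrozen} give
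\[
T_m(f)\geq\frac{\eta\ell M^2}{24\tau}\geq\frac{qM}{384\rho^2m}
\geq\frac{\rho^{h-3}}{3072}\cdot\frac nm\geq\rho^{h-4}\,\frac nm.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:lower}
For every $d\geq1$ and $4\leq L\leq(n/m)^{1/2}$, we have $F_d(n,m,L)\geq\rho^{-7}Ln/m$.
\end{corollary}

\begin{proof}
If $n/m<48\rho^4$, then $Ln/m\leq(48\rho^4)^{3/2}\leq\rho^7$, and any non-frozen profile of diameter at most $L$ will do. Otherwise, let $h\geq1$ be the largest integer with $4\rho^{h-1}\leq L$ and $48\rho^{2h+2}\leq n/m$. By maximality, either $L<4\rho^h$ or $L^2<48\rho^{2h+4}$. In both cases $L\leq\rho^{h+3}$, and Proposition \ref{prop:chain} gives the bound.
\end{proof}

On the line, the matching upper bound comes from the strategy in Kurz's proof that $F_1(n,1)=O(n^2)$ \cite{K}, played by all $m$ strategic agents at once. We include the short argument.

\begin{prop}\label{prop:push}
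If $1\leq m\leq n$ and $L\geq1$, then $F_1(n,m,L)\leq2Ln/m$.
\end{prop}

\begin{proof}
The components of the connectivity graph span intervals which are more than $1$ apart. Suppose that one of these intervals, $[u,v]$, is longer than $1$, and put all strategic agents at $u+1$. They are seen only from this component, so every agent stays in the interval spanned by its own component.

An agent of this component with opinion at most $u+2$ sees the strategic agents, and so moves to a point not less than $u+\frac m{n+m}$. Any other agent of the component sees only opinions above $u+1$. Hence the total length of the intervals drops by at least $\frac m{n+m}\geq\frac m{2n}$.

The total length starts at $L$ or less, and exceeds $1$ before each such step. After at most $2(L-1)n/m+1$ steps, all intervals therefore have length at most $1$. One further step, with the strategic agents out of sight, freezes the profile.
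\end{proof}

Corollary \ref{cor:lower} and Proposition \ref{prop:push} prove Theorem \ref{thm:main}(i). Taking $L=(n/m)^{1/2}$ in the proof of Corollary \ref{cor:lower} gives Theorem \ref{thm:unrestricted}(i), including the statement on perturbations, when $n/m\geq48\rho^4$. For bounded $n/m\geq2$, both parts of Theorem \ref{thm:unrestricted} hold with a small enough $c$, as is seen by placing two agents at distance $\frac12$.

\section{The case $d\geq2$}

In higher dimensions there is no leftmost agent to push, and moving one extreme point inwards need not decrease the diameter. We will instead measure progress by the mean width of the convex hull, and push at a place where there are few agents compared with the range of outward normals. Up to the end of the proof of Proposition \ref{prop:upper}, the letters $c$ and $C$ denote positive constants depending only on $d$, which may change from line to line.

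\begin{definition}
For a polytope $K\subset\R^d$ and $u\in\R^d$, let $S_K(u)=\max_{x\in K}u\cdot x$. The \emph{$u$-depth} of a point $x\in K$ is $S_K(u)-u\cdot x$, and the \emph{$(u,H)$-cap} of $K$ is the set of its points of $u$-depth less than $H$. With $\mathbb B$ denoting the unit ball, put
\[
\Phi(K)=\int_{\mathbb B}S_K(u)\,du.
\]
\end{definition}

\begin{obs}\label{obs:phi}
The quantity $\Phi$ is translation invariant and monotone under inclusion. If $K$ has diameter at most $L$, then $0\leq\Phi(K)\leq CL$. Depth is a non-negative affine function on $K$, so the depth of an average is the average of the depths.
\end{obs}

The next lemma is a quantitative form of the classical fact that almost every supporting hyperplane of a convex body touches it in a single point.

\begin{lemma}\label{lem:caps}
Let $K$ have diameter at most $L$, and let $H>0$. The set of $u\in\mathbb B$ for which the $(u,H)$-cap has diameter greater than $\frac14$ has measure at most $CLH$.
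\end{lemma}

\begin{proof}
We may assume that $0\in K$, so that $S_K$ is convex and $L$-Lipschitz. Put $\delta=16\sqrt d\,H$. If the cap has diameter greater than $\frac14$, it contains points $x,y$ with $e_i\cdot(x-y)\geq1/(4\sqrt d)$ for some coordinate vector $e_i$. Then
\begin{equation}\label{eq:second}
S_K(u+\delta e_i)+S_K(u-\delta e_i)-2S_K(u)\geq\delta\,e_i\cdot(x-y)-2H\geq2H.
\end{equation}
By convexity, the left hand side is non-negative for every $u$.

If $\psi:\R\to\R$ is $L$-Lipschitz and $\chi(s)=\psi(s)-\psi(s-\delta)$, then
\[
\int_{-1}^1\big(\psi(s+\delta)+\psi(s-\delta)-2\psi(s)\big)\,ds
=\int_1^{1+\delta}\chi-\int_{-1}^{-1+\delta}\chi\leq2L\delta^2.
\]
So the left hand side of \eqref{eq:second} has integral at most $2^dL\delta^2$ over $[-1,1]^d$. By Markov's inequality and a sum over $i$, the measure in question is at most $d\,2^dL\delta^2/(2H)=CLH$.
\end{proof}

\begin{prop}\label{prop:upper}
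Let $1\leq L\leq(n/m)^{1/(d+2)}$. Then $m$ strategic agents can bring any profile of diameter at most $L$ to a single common opinion within $CLn/m$ steps.
\end{prop}

\begin{proof}
Let $K$ be the convex hull of the current opinions, and suppose its diameter $D$ exceeds $1$. We will show how to decrease $\Phi$ by $cm/n$ in at most two steps. Every strategic agent who is seen will be placed in $K$, so the opinions remain in $K$. By Observation \ref{obs:phi}, the diameter is then at most $1$ after $CLn/m$ steps, and one more step without intervention finishes the proof. All depths below refer to $K$.

\medskip
{\bf Step 1:} We choose where to push.

Take $v,w\in K$ with $|w-v|=D$, and let $U_0=\{u\in\mathbb B:u\cdot(w-v)\geq D/2\}$. This set has a positive measure depending only on $d$. For $u\in U_0$, the $u$-depth of $v$ is at least $D/2$. For $x\in K$, put $x^*=x+(v-x)/(2D)$. Then
\begin{equation}\label{eq:star}
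x^*\in K,\qquad|x^*-x|\leq\tfrac12,\qquad x^*\text{ has $u$-depth at least $\tfrac14$ for all }u\in U_0.
\end{equation}

By Lemma \ref{lem:caps}, we can choose $H=c/L$ so that the set $U$ of those $u\in U_0$ whose $(u,H)$-cap has diameter at most $\frac14$ has at least half the measure of $U_0$.

Tile $\R^d$ with cubes of diameter $\frac14$. At most $CL^d$ of them meet $K$. For such a cube $Z$, let $U(Z)$ be the set of $u\in U$ for which $Z\cap K$ contains a point of $u$-depth $0$. Let $n(Z)$ be the number of agents within distance $4$ of $Z$. The sets $U(Z)$ cover $U$, while
\[
\sum_Z\big(n(Z)+mL^2\big)\leq C(n+mL^{d+2})\leq Cn.
\]
Hence we can fix a cube $Z$ such that
\begin{equation}\label{eq:cube}
\operatorname{vol}U(Z)\geq\frac{cW}n,\qquad\text{where }W=n(Z)+mL^2.
\end{equation}
It now suffices to give every agent a $u$-depth of at least $cm/W$, for every $u\in U(Z)$ simultaneously.

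Fix $p\in Z\cap K$, and call the points of $K$ within distance $\frac32$ of $p$ \emph{near}. For $u\in U(Z)$, the $(u,H)$-cap lies within distance $\frac12$ of $p$. This gives the first two of the following facts, all of which hold during both of the next two steps.
\begin{enumerate}[label=(\alph*)]
\item An agent who is not near sees no point of the cap, so its depth after the step is at least $H$.
\item An agent more than $1$ away from $p^*$ has depth at least $H$.
\item A near agent sees at most $n(Z)+m\leq W$ opinions.
\end{enumerate}
For (c), note that no agent moves more than $1$ in a step, and $\frac32+1+1\leq4$.

Finally, choose a maximal set $p_1,\dots,p_k$ of near points with mutual distances greater than $\frac12$. Every near point is within $\frac12$ of some $p_l$, and a comparison of volumes gives $k\leq m_0:=7^d$.

\medskip
{\bf Step 2:} Suppose that $m\geq m_0$.

Divide the strategic agents among $p_1^*,\dots,p_k^*$, with at least $m/(2m_0)$ at each. By \eqref{eq:star}, every near agent sees one of these points. By (c), its depth after one step is at least $m/(8m_0W)$. By (a), every other agent gets depth at least $H\geq cm/W$.

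\medskip
{\bf Step 3:} Suppose that $m<m_0$.

Keep one strategic agent at $p^*$ for two steps, and the others out of sight. Agents who do not see $p^*$ may jump to a very small depth in the first step, but we will show that they are too few to matter in the second. Fix $u\in U(Z)$ and let $H'=\min\{H,\frac1{4W}\}$. An agent who sees $p^*$ is near, so by \eqref{eq:star} and (c) its depth after the step is at least $\frac1{4W}$.

Let $J$ be the set of agents whose depth after the first step is less than $H'$. These agents did not see $p^*$. By (a) and (b), they started at near points of depth at least $H$. Suppose $\nu\geq1$ of them started within $\frac12$ of the same point $p_l$. They saw each other, so by (c) each of them got depth at least $\nu H/W$. Hence $\nu<1/H$, and $|J|\leq m_0/H$.

Now consider an agent who does not see $p^*$ in the second step. If it sees at least $2|J|$ agents, then at least half of them have depth at least $H'$, so its new depth is at least $H'/2$. Otherwise its own depth, which is at least $H$ by (b), makes its new depth at least $H/(2|J|)\geq H^2/(2m_0)$.

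Since $H=c/L$ and $W\geq L^2$, each of $\frac1{4W}$, $H'/2$ and $H^2/(2m_0)$ is at least $c/W$. As $m<m_0$, this is the required bound.
\end{proof}

Together with Corollary \ref{cor:lower}, this proves Theorem \ref{thm:main}(ii). For Corollary \ref{cor:cube}, apply Proposition \ref{prop:upper} with $L=\sqrt d/\varepsilon$, or Proposition \ref{prop:push} if $d=1$. For the lower bound, place the profile from Corollary \ref{cor:lower} with $L=1/\varepsilon$ along an edge of the cube.

\medskip
It remains to prove Theorem \ref{thm:unrestricted}(ii). In the plane a chain can be closed up, and then it needs no heavy ends. It was shown in \cite{BBCN} that $N$ agents at the corners of a regular polygon can take time $\Omega(N^2)$ to freeze. We show that logarithmically many agents per corner and per strategic agent make this immune to intervention.

Let $\Gamma$ be the cycle $\mathbb Z/N\mathbb Z$, with $N\geq10$, and let all groups have the same size $\mu$. Then $P$ averages three consecutive values, and $P^s$ is convolution with a probability vector $p_s$.

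\begin{lemma}\label{lem:kernel}
We have $\displaystyle\sum_{s\geq0}\max_j|p_s(j+1)-p_s(j)|\leq6\log N$.
\end{lemma}

\begin{proof}
For integers $-N/2<k\leq N/2$, put $\varphi_k=2\pi k/N$ and $\theta_k=(1+2\cos\varphi_k)/3$. Then $p_s(j)=\frac1N\sum_k\theta_k^s\exp(\mathrm ij\varphi_k)$, so
\[
|p_s(j+1)-p_s(j)|\leq\frac1N\sum_{k\neq0}|\varphi_k|\,|\theta_k|^s.
\]
Since $1-\theta_k=\frac43\sin^2(\varphi_k/2)\geq\frac{4\varphi_k^2}{3\pi^2}$ and $1+\theta_k\geq\frac23$, we have $1-|\theta_k|\geq\varphi_k^2/15$. The sum over $s$ is therefore at most
\[
\frac{15}N\sum_{k\neq0}\frac1{|\varphi_k|}\leq\frac{15}\pi\Big(1+\log\frac N2\Big)\leq6\log N.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:ring}
Let $r(j)$, $j\in\mathbb Z/N\mathbb Z$, be the corners of a planar regular polygon in $\R^d$ with side $0.9$. Suppose that $\mu\geq3000\,m\log N$ and that all agents in $G_j$ start within $0.005$ of $r(j)$. Then, under every strategy, $f_t$ conforms to $\Gamma$ for all $t\leq N^2/252$.
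\end{prop}

\begin{proof}
Write $\nabla x(j)=x(j+1)-x(j)$. With $\theta_1$ as above, $P\nabla r=\theta_1\nabla r$. Since $1-\theta_1\leq14/N^2$, we have $0.85\leq0.9\,\theta_1^t\leq0.9$ in the given range of $t$. We show by induction that the spread of $f_t$ is at most $0.01$ and that
\begin{equation}\label{eq:ring}
|\nabla x_t(j)-\theta_1^t\nabla r(j)|\leq0.02\qquad\text{for all }j.
\end{equation}

These bounds imply that agents in equal or adjacent groups are at most $0.94$ apart. In a regular polygon, corners $k\leq N/2$ steps apart are at least $2k/\pi$ side lengths apart. So agents whose groups are $k\leq N/2$ steps apart are at distance at least
\[
\big(\tfrac2\pi\cdot0.85-0.02\big)k-0.02\geq0.52k-0.02.
\]
This exceeds $1$ for $k\geq2$, so $f_t$ conforms. It exceeds $2$ for $k\geq4$, so each strategic agent is seen from at most seven groups. By Lemma \ref{lem:step}, $\sum_j|\xi_t(j)|\leq5m/\mu$.

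Now assume the two bounds at all times before $t$. The spread is at most $0.01$ if $t=0$, and at most $4m/(3\mu)\leq0.01$ otherwise. Moreover,
\[
\nabla x_t-\theta_1^t\nabla r=P^t\nabla(x_0-r)+\sum_{s<t}\nabla P^{t-1-s}\xi_s.
\]
At every $j$, the first term has length at most $0.01$. By Lemma \ref{lem:kernel}, the sum has length at most $\frac{5m}\mu\cdot6\log N\leq0.01$. This proves \eqref{eq:ring}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unrestricted}(ii)]
As noted at the end of Section 4, we may assume that $n/m$ is large. Put $\mu=\lceil3000\,m\log(n/m)\rceil$ and $N=\lfloor n/\mu\rfloor$. Then $10\leq N\leq n/m$, so Proposition \ref{prop:ring} applies. Place the remaining agents at distance more than $N^2$ from the polygon. Since no agent moves more than $1$ per step, they stay out of its sight up to time $N^2/252$. Hence $T_m(f)\geq N^2/252$, also after the permitted perturbations, and $N$ is of order $(n/m)/\log(n/m)$.
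\end{proof}

\section{Final remarks}

Our bounds match only in the ranges of $L$ given in Theorem \ref{thm:main}. In particular, for one strategic agent and unrestricted diameter, our results together with those of \cite{K} and \cite{M} give
\[
\Omega(n^{3/2})\leq F_1(n,1)\leq O(n^2),\qquad
\Omega(n^2/\log^2n)\leq F_d(n,1)\leq O(n^4)\quad(d\geq2).
\]

There is a heuristic reason why the construction on the line stops at $L\approx(n/m)^{1/2}$. The strategic agents can pull on an end of size $n$ with a force of order $nm$, so the tension should be at least this large. Such a tension needs about $\sqrt{nm}$ agents per unit length, and $n$ agents then reach no further than $(n/m)^{1/2}$. This suggests that $3/2$ is the true exponent on the line. It is not a proof, since it says nothing about profiles whose connectivity graph keeps changing.

\medskip
We end with two questions.
\begin{itemize}
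\item Is $F_1(n,m)=O((n/m)^{3/2})$ for $m\leq n$?
\item Is $F_d(n,1)=O(n^2)$ for every fixed $d$? By Theorem \ref{thm:unrestricted}(ii), this would be best possible up to logarithmic factors for $d\geq2$.
\end{itemize}

\end{document}
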